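# Convergent expansions for the vacuum of a scalar field in a cavity of any shape and size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Toms obtained the vacuum of a confined scalar field with a double-well potential as an expansion for cavities close to their critical size. We remove the restriction on the size. The perturbation series about the constant minimum of the potential is shown to converge to the exact vacuum in every bounded cavity, although it contains no small parameter. The convergence is geometric except at the critical size. At order $n$ the mean error is at most $Cn^{-1/3}$, and in three dimensions the pointwise error is at most $Cn^{-1/12}$. The constants do not depend on the cavity, and neither exponent can be improved. We also show that Toms's series diverges beyond twice the critical size, but that for any cavity with Lipschitz walls a change of variable makes it converge at every size above the critical one.

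## I. Introduction

A scalar field that vanishes on the walls of a cavity cannot sit at a minimum of a double-well potential. Following the work of Avis and Isham on twisted fields [1], Toms [2] showed that the zero field becomes unstable when the size $L$ of the cavity exceeds a critical value $L_c$. He gave a general method for expanding the new vacuum in $\epsilon=L/L_c-1$. Convergence was not discussed. Away from $L_c$ he had an exact solution for parallel plates, a numerical one for the sphere, and none for the cube. Related non-constant vacua were later studied in models with extra dimensions [3].

Several things are known rigorously. The vacuum is unique up to sign [4]. Bifurcation theory [5] justifies the expansion for sufficiently small $\epsilon$. Monotone iteration [6] converges to the vacuum at any size, though it does not give a perturbation series. Tree (Born or Butcher) series for nonlinear field equations have been proved to converge for small coupling or small data [7,8], by estimates that do not use the signs of the terms (see the discussion in [9]). We know of no earlier proof that a perturbation series converges to the vacuum of a general cavity far from $L_c$.

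The purpose of this paper is to give such a proof, with optimal error bounds. The idea is to let the field take a complex value on the wall. The resulting half-plane of analyticity is a classical counterpart of the Lee–Yang theorem [10], which Simon and Griffiths established for $\varphi^4$ theory [11]. We derive what we need directly from the field equation. A similar combination of half-plane analyticity and a Hölder exponent $1/3$ occurs for the quadratic vector equation of random matrix theory [12].

In Sec. II we define the series and state the results. Sec. III treats complex boundary values, and Sec. IV contains the convergence proofs. The rectangular and spherical cavities are considered in Secs. V and VI, and the last section is a short summary.

## II. General framework

The potential is $U=\frac{\lambda}{4!}(\varphi^2-a^2)^2$. We put $\varphi=au$ and measure lengths in units of $(6/\lambda a^2)^{1/2}$. The static equation and the rescaled energy are

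$$
-\nabla^2u=g(u)\equiv u-u^3,\qquad E[u]=\int_\Sigma\Big\{\tfrac12|\nabla u|^2+\tfrac14(u^2-1)^2\Big\}. \tag{2.1}
$$

A *cavity* is any bounded connected open set $\Sigma\subset\mathbb R^D$. No regularity of the wall is assumed unless stated. Let $\ell_0^2$ be the lowest Dirichlet eigenvalue of $-\nabla^2$, with eigenfunction $\psi_0>0$, so that $L/L_c=1/\ell_0$. The *vacuum* $\phi$ is the non-negative minimizer of $E$ among fields that vanish on the wall.

We say that $u$ has wall value $b$ if $u-b\in H^1_0\cap L^\infty$. With $G$ the inverse of the Dirichlet operator $-\nabla^2$, Eq. (2.1) becomes

$$
u=b+Gg(u). \tag{2.2}
$$

The operator $G=\int_0^\infty e^{t\nabla^2}dt$ is compact on $L^\infty$, because the integral converges in norm and each $e^{t\nabla^2}$ factors through a compact operator on $L^2$. The holomorphic implicit function theorem therefore applies to Eq. (2.2) whenever the linearized operator has no zero mode.

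For $b=1$ we have the solution $u=1$. Set $b=1-t$ and $u=1-\sum_{n\ge1}t^nz_n$. Then $(-\nabla^2+2)z_1=0$ with $z_1=1$ on the wall, and for $n\ge2$

$$
(-\nabla^2+2)z_n=3\sum_{i+j=n}z_iz_j-\sum_{i+j+k=n}z_iz_jz_k, \tag{2.3}
$$

with $z_n=0$ on the wall. The physical boundary condition is $t=1$, so the approximation of order $n$ is

$$
S_n=1-z_1-\dots-z_n. \tag{2.4}
$$

We will prove three statements.

**(A) Convergence in every cavity.** The sum $\sum\|z_n\|_\infty$ is finite and $S_n\to\phi$ uniformly. If $L\ne L_c$, there are constants $C$ and $\kappa<1$ with

$$
\|S_n-\phi\|_\infty\le C\kappa^n. \tag{2.5}
$$

If $L=L_c$, then $\phi=0$ and

$$
S_n=\frac{K\psi_0}{\Gamma(2/3)}\,n^{-1/3}+O(n^{-4/3}),\qquad K^3=\frac{\int\psi_0}{\int\psi_0^4}. \tag{2.6}
$$

**(B) Optimal bounds independent of shape and size.** There is an absolute constant $C$ such that, for every cavity and all $n\ge1$,

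$$
\Big(\frac1{|\Sigma|}\int_\Sigma|S_n-\phi|^4\Big)^{1/4}\le Cn^{-1/3}\qquad(\text{any }D), \tag{2.7}
$$

$$
\|S_n-\phi\|_\infty\le Cn^{-(4-D)/12}\qquad(D\le3). \tag{2.8}
$$

The exponent in Eq. (2.7) is optimal, and so is that in Eq. (2.8) for $D=2,3$. For $D\ge4$, no pointwise bound $Cn^{-\gamma}$ with $\gamma>0$ holds for all cavities.

**(C) Uniformity in the size, and the near-critical series.** Fix a shape with a Lipschitz wall. For any $L_1>L_c$, the constants in Eq. (2.5) can be chosen independently of $L\in[L_1,\infty)$. Toms's series does not converge uniformly on $\Sigma$ for any $L>2L_c$. However, if $N$ exceeds a constant depending only on the shape, its rearrangement

$$
\phi=w^{1/2}\sum_{n\ge0}c_nw^n,\qquad w=1-(L_c/L)^N, \tag{2.9}
$$

has $\sup_n\|c_n\|_\infty<\infty$ and converges to the vacuum for every $L>L_c$. Here the $c_n$ are functions of $x/L$.

## III. Complex boundary values

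Let $\operatorname{Re}b>0$. Call a solution $u=p+iq$ of Eq. (2.2) *admissible* if $p\ge0$. The nonlinearity is the holomorphic function $u-u^3$, so

$$
-\nabla^2p=(1-p^2+3q^2)\,p. \tag{3.1}
$$

Put $\beta=\min(1,\operatorname{Re}b)$. The right side of Eq. (3.1) is non-negative where $p<\beta$. Testing the equation with $(\beta-p)_+$ therefore gives $p\ge\beta$.

For an upper bound we use a convex function of the field, as in the method of invariant regions [13]. The function $\Psi=p+q^2/p=|u|^2/p$ is convex in $(p,q)$ for $p>0$. Hence

$$
\nabla^2\Psi\ge\Psi_p\nabla^2p+\Psi_q\nabla^2q=(|u|^2-1)\Psi .
$$

Where $\Psi>1/\beta$ we have $|u|^2=p\Psi>1$, so $\Psi$ is subharmonic there. The weak maximum principle now gives

$$
p\ge\beta,\qquad |u|\le\Psi\le\max\big(|b|^2/\operatorname{Re}b,\ 1/\beta\big). \tag{3.2}
$$

Since $p$ is a positive solution of Eq. (3.1), every smooth complex $\xi$ of compact support satisfies

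$$
\int\big\{|\nabla\xi|^2+(p^2-3q^2-1)|\xi|^2\big\}=\int p^2|\nabla(\xi/p)|^2\ge0. \tag{3.3}
$$

The inequality extends to $H^1_0$ by density.

The difference of two admissible solutions obeys

$$
(-\nabla^2+W)(u_1-u_2)=0,\qquad W=u_1^2+u_1u_2+u_2^2-1 .
$$

Direct expansion shows that

$$
\operatorname{Re}W=\tfrac12\sum_{j=1,2}(p_j^2-3q_j^2-1)+\tfrac12|u_1+\bar u_2|^2 .
$$

Averaging Eq. (3.3) over the two solutions gives our basic inequality,

$$
\int\big\{|\nabla\xi|^2+\operatorname{Re}W\,|\xi|^2\big\}\ge\tfrac12\int|u_1+\bar u_2|^2|\xi|^2 . \tag{3.4}
$$

If the wall values agree, taking $\xi=u_1-u_2$ shows that $u_1=u_2$. Taking $u_1=u_2=u$ shows that the linearized operator $-\nabla^2+3u^2-1$ has no zero mode.

Consider the set of $b$ in the half-plane for which an admissible solution exists. It contains $b=1$. It is open, by the implicit function theorem and the bound $p\ge\beta$. It is relatively closed, by Eq. (3.2) and the compactness of $G$. We conclude that *for every $b$ with $\operatorname{Re}b>0$ there is exactly one admissible solution $u(b)$, and it is holomorphic in $b$ with values in $L^\infty$.* Its Taylor coefficients at $b=1$ are given by Eq. (2.3).

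Now let $b\downarrow0$ through real values. By uniqueness $u(b)$ is real, and the maximum principle gives $0<u\le1$. By compactness, every sequence has a subsequence converging uniformly to a solution $\phi\ge0$ with wall value zero. Eq. (3.3) passes to the limit:

$$
Q[v]\equiv\int\big\{|\nabla v|^2+(\phi^2-1)v^2\big\}\ge0 . \tag{3.5}
$$

The field equation gives $Q[\phi]=0$, and therefore

$$
E[v]-E[\phi]=\tfrac12Q[v]+\tfrac14\int(v^2-\phi^2)^2 .
$$

Thus $\phi$ is the unique non-negative minimizer, and $u(b)\to\phi$ uniformly as $b\downarrow0$. The same compactness argument shows that $\phi$, as a function of $x/L$, depends continuously on $L$ in the uniform norm.

For $L\le L_c$, the relation $Q[\phi]=0$ forces $\phi=0$. For $L>L_c$, Eq. (3.5) excludes $\phi=0$, so $\phi>0$ by the strong maximum principle. We write $u(0)=\phi$. By Eq. (3.5), the inequality (3.4) also holds when one of the solutions is $\phi$.

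## IV. Convergent analytical results

### A. Arbitrary cavities

Suppose $L\ne L_c$. The operator

$$
\mathcal L=-\nabla^2+3\phi^2-1
$$

is positive definite. For $L<L_c$ this holds because $\ell_0>1$, and for $L>L_c$ it follows from Eq. (3.5). Eq. (2.2) therefore has a holomorphic solution near $\phi$ in some disc $|b|<r_0$. It agrees with $u(b)$ for small positive $b$, and hence wherever both are defined.

The union of this disc with the right half-plane contains the disc $|t|^2<1+r_0^2$. The point $t=1$ is thus inside the circle of convergence, which proves Eq. (2.5).

At $L=L_c$ we have $G\psi_0=\psi_0$. Put $b=s^3$ and $u=sA\psi_0+s^3\chi$, with $\int\psi_0\chi=0$. Eq. (2.2) becomes

$$
(1-G)\chi=1-G(A\psi_0+s^2\chi)^3 . \tag{4.1}
$$

The operator $1-G$ is invertible on the functions orthogonal to $\psi_0$, so at $s=0$ there is a solution with $A=K$. The linearization there is $(\dot A,\dot\chi)\mapsto(1-G)\dot\chi+3K^2\dot A\,G\psi_0^3$, which is invertible. Hence there is a locally unique solution $(A,\chi)$, holomorphic in $s^2$.

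To identify it with $u(b)$, take $b>0$ small and write $u(b)=\alpha\psi_0+\chi'$ with $\int\psi_0\chi'=0$. The two projections of Eq. (2.2) give

$$
\int\psi_0u^3=b\int\psi_0,\qquad \|\chi'\|_\infty\le C(b+\|u\|_\infty^3).
$$

The first relation implies $b\le\|u\|_\infty^3$. Since $u\to0$, it follows that $\chi'=O(\alpha^3)$ and $\alpha/s\to K$. Eq. (4.1) then shows that $\chi'/s^3$ converges to the solution at $s=0$, so local uniqueness applies.

Thus $t=1$ is the only singularity on $|t|=1$. Near it, $u$ is a convergent series in odd powers of $(1-t)^{1/3}$, beginning with $K\psi_0(1-t)^{1/3}$. Darboux's method [14], applied to $\sum S_nt^n=u/(1-t)$, gives Eq. (2.6). In particular $\|z_n\|_\infty=O(n^{-4/3})$. This proves (A).

### B. Bounds that do not depend on the cavity

In this subsection $C$ denotes absolute constants. Fix $x_0\in\Sigma$ and $1\le R\le\infty$, and define

$$
\rho=e^{-|x-x_0|/R},\qquad \langle f\rangle=\frac{\int_\Sigma\rho^2f}{\int_\Sigma\rho^2},\qquad \|f\|_k=\langle|f|^k\rangle^{1/k}.
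$$

Take $b_1,b_2$ in the closed disc $|b-1|\le1$. Put $d=b_1-b_2$, $\delta=u_1-u_2$ and $\xi=\delta-d\in H^1_0$. Then $(-\nabla^2+W)\xi=-dW$. Testing with $\rho^2\bar\xi$ and applying Eq. (3.4) to $\rho\xi$ gives

$$
\tfrac12X^2\le R^{-2}\|\xi\|_2^2-\operatorname{Re}\langle dW\bar\xi\rangle,\qquad X\equiv\|(u_1+\bar u_2)\xi\|_2 . \tag{4.2}
$$

First choose $u_1=u(b)$ and $u_2=1$, so that $W=u(u+1)$. Eq. (4.2) gives $\frac12X^2\le\|\xi\|_2^2+X\|u\|_2$, and hence $X\le C(1+\|u\|_2)$. Since $X=\|(u+1)(u-b)\|_2$, we get $\|u\|_4^2\le C(1+\|u\|_4)$. Therefore

$$
\|u(b)\|_4\le C. \tag{4.3}
$$

For general $u_1,u_2$, let $J_j=\langle g(u_j)\rangle$. We have $W\delta=g(u_2)-g(u_1)$ and $\bar W=W-2i\operatorname{Im}W$, so

$$
-\operatorname{Re}\langle dW\bar\xi\rangle\le\operatorname{Re}[\bar d(J_1-J_2)]+|d|^2\langle|W|\rangle+2|d|\langle|\operatorname{Im}W|\,|\xi|\rangle .
$$

Because $p_1,p_2\ge0$,

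$$
|\operatorname{Im}W|=|q_1(2p_1+p_2)+q_2(p_1+2p_2)|\le2(|u_1|+|u_2|)\,|u_1+\bar u_2| .
$$

The term containing $\operatorname{Im}W$ is therefore at most $C|d|X\le\frac14X^2+C|d|^2$.

Positivity of the $p_j$ also gives $|\delta|\le|u_1+\bar u_2|$, whence $\|\delta\|_4^4\le2X^2+C|d|^2$. We insert these bounds in Eq. (4.2) and absorb the $R^{-2}$ term by Young's inequality. The result is

$$
\|\delta\|_4^4\le16\operatorname{Re}[\bar d(J_1-J_2)]+C(|d|^2+R^{-4}). \tag{4.4}
$$

Eq. (4.3) implies $|J_1-J_2|\le C\|\delta\|_4$, and so

$$
\|\delta\|_4+|J_1-J_2|\le C(|d|^{1/3}+R^{-1}). \tag{4.5}
$$

This Hölder estimate alone would lose a factor $\ln n$ in the final bounds. We avoid the loss by using the fact that the first term on the right of Eq. (4.4) telescopes.

Let $f(\theta)=u(1-e^{i\theta})$ and $j(\theta)=\langle g(f(\theta))-g(\phi)\rangle$. Put $h=\pi/n$. For $h\le y\le\pi$, set $\omega=h^{1/2}y^{-1/6}$, which is at most $y^{1/3}$, and suppose that $R^{-1}\le\omega$. By Eq. (4.5), $|j|\le Cy^{1/3}$ for $|\theta|\le2y$. A shift of the integration variable then gives

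$$
\Big|\int_{-y}^ye^{-i\theta}\,[\,j(\theta+h)-j(\theta)\,]\,d\theta\Big|\le Chy^{1/3}.
$$

For the pair $f(\theta+h)$, $f(\theta)$ we have $d=e^{i\theta}(1-e^{ih})$. Integrating Eq. (4.4) over $\theta$ yields

$$
\frac1y\int_{-y}^y\|f(\theta+h)-f(\theta)\|_4^4\,d\theta\le C\omega^4 . \tag{4.6}
$$

For $D\le3$ these estimates can be made pointwise. Extend $\xi$ and $W$ by zero outside $\Sigma$. Kato's inequality gives $-\nabla^2|\xi|\le|W||\xi|+|d||W|$ in $\mathbb R^D$. By Eq. (4.3) with $R=1$, the $L^2$ norm of $W$ on the unit ball about $x_0$ is at most $C$. Since $2>D/2$, the local boundedness theorem for subsolutions [15, Theorem 4.1] applies. It bounds $|\xi(x_0)|$ by a constant times the sum of $|d|$ and the $L^4$ norm of $\xi$ on that ball. Using $\int\rho^2\le CR^D$, we find

$$
|\delta(x_0)|\le C\big(R^{D/4}\|\delta\|_4+|d|\big). \tag{4.7}
$$

We can now treat Eqs. (2.7) and (2.8) together. Let $|\cdot|_*$ denote either the norm $\|\cdot\|_4$ with $R=\infty$, in which case $\gamma=1/3$, or the modulus at $x_0$, in which case $\gamma=(4-D)/12$. In the second case we combine Eq. (4.7) with Eq. (4.5) at $R=2|d|^{-1/3}$, and with Eq. (4.6) at $R=2/\omega$. In both cases

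$$
|f(\theta)-\phi|_*\le C|\theta|^\gamma,\qquad \frac1y\int_{-y}^y|f(\theta+h)-f(\theta)|_*\,d\theta\le Ch^\gamma(h/y)^{\gamma/2}. \tag{4.8}
$$

The generating function of $S_n-\phi$ is $(u-\phi)/(1-t)$. By Sec. IV A, Cauchy's formula may be used on the unit circle. With $F=(f-\phi)/(1-e^{i\theta})$ and $e^{inh}=-1$, it gives

$$
S_n-\phi=\frac1{4\pi}\int_{-\pi}^{\pi}[F(\theta)-F(\theta+h)]\,e^{-in\theta}d\theta .
$$

The range $|\theta|\le2h$ contributes at most $Ch^\gamma$, since $|F|_*\le C|\theta|^{\gamma-1}$. Elsewhere,

$$
|F(\theta)-F(\theta+h)|_*\le C|\theta|^{-1}|f(\theta+h)-f(\theta)|_*+Ch|\theta|^{\gamma-2}.
$$

The last term integrates to at most $Ch^\gamma$. By Eq. (4.8), the first contributes at most $Ch^\gamma(h/y)^{\gamma/2}$ on $y/2<|\theta|<y$. The sum over $y=\pi2^{-k}\ge h$ is a geometric series. Hence $|S_n-\phi|_*\le Cn^{-\gamma}$, which is Eqs. (2.7) and (2.8).

### C. The exponents cannot be improved

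Eq. (2.6) shows that the exponent in Eq. (2.7) is optimal. Now let $D\ge2$, and suppose that $\|S_n-\phi\|_\infty\le Cn^{-\gamma}$ for all cavities, with $0<\gamma<1$. Since $u(b)-\phi=b\sum_{n\ge0}(1-b)^n(S_n-\phi)$, it follows that

$$
\|u(b)-\phi\|_\infty\le C'b^\gamma\qquad(0<b<1) \tag{4.9}
$$

for all cavities. We will show that $\gamma\le(1-\alpha)/3$ whenever $0<\alpha<\min(1,D/4)$. This gives the remaining assertions of (B).

Let $\varrho=(k^2+|x|^2)^{1/2}$ and $H=\varrho^{-\alpha}$. Fix $k$ so large that $V=1+\nabla^2H/H\ge\frac12$. The operator $P=-\nabla^2+V-1$ annihilates $H>0$, so it is non-negative. A calculation gives

$$
P(H\varrho^\nu)=-\nu H\varrho^{\nu-2}\big[D+(\nu-2-2\alpha)|x|^2/\varrho^2\big].
$$

For small $b$ put $R=b^{-1/3}$. On the ball $B=\{\varrho<R\}$ define

$$
v=cR^{\alpha-1}H\big[1+(\varrho/R)^{2-2\alpha}-2(\varrho/R)^{2+\alpha}\big].
$$

The bracket lies between $0$ and $2$ and vanishes on $\partial B$. Therefore

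$$
Pv+v^3\le\big[8c^3-c(2-2\alpha)(D-4\alpha)\big]R^{3\alpha-3}H^3+2c(2+\alpha)DR^{-3}\le Vb,
$$

provided $c>0$ is small, depending only on $\alpha$ and $D$.

The potential $V$ can be imitated by small holes. By the theorem of Dal Maso and Malusa [16], there are cavities $\Sigma_j$, each obtained by removing finitely many disjoint closed balls from $B$, whose Green operators converge strongly on $L^2(B)$ to the Dirichlet inverse of $-\nabla^2+V$.

The functions $u_j(b)-b$ and $\phi_j$, extended by zero, are bounded in $L^\infty$ and in $H^1_0(B)$. Along a subsequence they converge in $L^2$. By Eq. (2.2) the limits of $u_j(b)$ and $\phi_j$ satisfy

$$
Pu+u^3=Vb,\qquad P\phi+\phi^3=0,
$$

with boundary values $b$ and $0$. Since $P\ge0$, we have $\phi=0$, and testing with $(v-u)_+$ gives $u\ge v$. Thus $\sup u\ge v(0)\ge ck^{-\alpha}b^{(1-\alpha)/3}$. Eq. (4.9) passes to the limit and gives $\sup u\le C'b^\gamma$. Letting $b\to0$ proves the claim.

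### D. Uniformity in the size

Fix a Lipschitz shape and $L_1>L_c$. The maximum principle gives $0\le S_1\le1$. We first show that there is an $m>0$, independent of $L\ge L_1$, such that $\phi\ge m$ wherever $S_1>\frac12$.

These cavities satisfy uniform interior and exterior cone conditions. The boundary Hölder estimate [17, Theorem 8.27] shows that $S_1\le\frac12$ within a fixed distance $d_0$ of the wall. Let $x$ be a point farther than $d_0$ from the wall. By Eq. (3.5), every open $B\subset\Sigma$ satisfies

$$
\sup_B\phi^2\ge1-\ell_0^2(B).
$$

If $L$ exceeds some fixed $L_2$, the interior cone at $x$ contains a ball $B$ with $\ell_0^2(B)=\frac12$, together with its double, at a bounded distance from $x$. This ball is joined to $x$ by a Harnack chain of bounded length. If $L_1\le L\le L_2$, we take for $B$ the dilate of a fixed relatively compact subdomain that has $\ell_0(B)<1$ at $L=L_1$. After rescaling, $x$ and $B$ then lie in a fixed compact subset of the cavity. In both cases Harnack's inequality for $-\nabla^2\phi=(1-\phi^2)\phi$ gives $\phi(x)\ge m$.

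We have $\mathcal LS_1\ge2-3S_1$ and $\mathcal L\phi=2\phi^3$. Hence $\mathcal L(2S_1+2m^{-3}\phi)\ge1$ throughout the cavity. Since $\mathcal L$ is positive definite it obeys the maximum principle, and so

$$
\|\mathcal L^{-1}\|_{L^\infty\to L^\infty}\le\Lambda\equiv2+2m^{-3}.
$$

Consider $-\nabla^2u=(1+\zeta)g(u)$ with wall value $b$. Writing $u=\phi+\delta$, this is

$$
\delta=b-\mathcal L^{-1}\big[(3\phi^2-1)b+3\phi\delta^2+\delta^3-\zeta g(\phi+\delta)\big]. \tag{4.10}
$$

Let $|b|,|\zeta|\le r_0\equiv1/(200\Lambda^2)$. On the ball $\|\delta\|_\infty\le1/(16\Lambda)$ the right side has Lipschitz constant less than $\frac12$, and at $\delta=0$ its norm is at most $1/(50\Lambda)$. It is therefore a contraction of this ball. The fixed point is holomorphic in $(b,\zeta)$ and satisfies $|u|\le2$.

Set $\zeta=0$. On the circle $|t|^2=1+r_0^2/2$, either $|b|<r_0$ or $\operatorname{Re}b\ge r_0^2/4$. In the second case Eq. (3.2) applies. Thus $u$ is bounded on this circle independently of $L$. Cauchy's estimate gives Eq. (2.5) with $\kappa=(1+r_0^2/2)^{-1/2}$ and one constant $C$ for all $L\ge L_1$.

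### E. The near-critical series

Rescale the cavity to its critical size and put $\tau=\ln(L/L_c)$. The equation becomes $u=e^{2\tau}Gg(u)$, with $G\psi_0=\psi_0$. Substitute $u=\tau^{1/2}\Phi$, where $\Phi=A\psi_0+\tau\chi$ and $\int\psi_0\chi=0$. This gives

$$
(1-G)\chi=\frac{e^{2\tau}-1}{\tau}\,G\Phi-e^{2\tau}G\Phi^3 .
$$

At $\tau=0$ there is a non-degenerate solution with $A^2=2\int\psi_0^2/\int\psi_0^4$. Hence $\Phi$ is holomorphic in a disc $|\tau|<\tau_0$. The small non-zero real solutions form a single curve [5], and $\phi\to0$ as $\tau\downarrow0$. It follows that $\phi=\tau^{1/2}\Phi$ for small $\tau>0$.

The Taylor series of $\tilde\Phi=\phi/\epsilon^{1/2}$ in $\epsilon=e^\tau-1$ is Toms's series, because his condition $\partial E/\partial A=0$ is the projection of the field equation on $\psi_0$. Suppose that it converged uniformly for some $\epsilon>1$. The identity

$$
\tilde\Phi=(1+\epsilon)^2G(\tilde\Phi-\epsilon\tilde\Phi^3)
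$$

would then hold near $\epsilon=-1$. There it implies $\|\tilde\Phi\|_\infty\le C|1+\epsilon|^2\|\tilde\Phi\|_\infty$. So $\tilde\Phi$ would vanish on an open set of $\epsilon$, and hence identically, which is false.

Now apply Eq. (4.10) with $b=0$ and $1+\zeta=e^{2(\tau-\tau_1)}$, at each real $\tau_1\ge\tau_0/2$. For real $\tau$ near $\tau_1$ its solution is the vacuum, by continuity in $L$. Thus $\phi$ extends holomorphically to the discs $|\tau-\tau_1|<r_0/4$, where it is bounded by $2$, and $r_0$ is independent of $\tau_1$. The extensions agree on overlaps, since these meet the real axis. Hence there is a $\tau_*>0$ such that $\phi/\tau^{1/2}$ is holomorphic, and $\phi^2$ is bounded, within distance $\tau_*$ of $[0,\infty)$.

For $|w|<1$, the function $\tau=-N^{-1}\ln(1-w)$ satisfies

$$
\operatorname{Re}\tau>-\frac{\ln2}{N},\qquad |\operatorname{Im}\tau|<\frac{\pi}{2N}.
$$

It therefore stays in this region when $N\ge2/\tau_*$. Since $\tau/w$ has no zeros, $\phi/w^{1/2}$ is holomorphic and bounded in the unit disc. Its Taylor coefficients $c_n$ are therefore bounded, which completes the proof of (C).

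No further equations have to be solved to find the $c_n$. If Toms's series is $\phi=\epsilon^{1/2}(\phi_0+\epsilon\phi_1+\cdots)$, we substitute $\epsilon=(1-w)^{-1/N}-1$ and obtain

$$
c_0=N^{-1/2}\phi_0,\qquad c_1=N^{-3/2}\Big[\phi_1+\frac{N+1}4\,\phi_0\Big],\qquad\dots \tag{4.11}
$$

## V. The rectangular cavity

The problem of parallel plates at $y=\pm L/2$ reduces to $D=1$. Eq. (2.3) gives

$$
z_1=\frac{\cosh\sqrt2y}{\cosh(L/\sqrt2)},\qquad z_2=(1-z_1)\Big(\frac{z_1}2+\frac1{\cosh^2(L/\sqrt2)}\Big).
$$

For a single plate at $y=0$ all the terms are elementary: $z_1=e^{-\sqrt2y}$ and $z_n=z_1[(1-z_1)/2]^{n-1}$. Then $S_n\to\tanh(y/\sqrt2)$, which checks the recursion.

For the box $0<x_i<L_i$, with the field vanishing on every wall,

$$
S_1=\sum_{k_i\ \mathrm{odd}}\frac{2}{2+\pi^2\sum_ik_i^2/L_i^2}\ \prod_i\frac4{\pi k_i}\sin\frac{\pi k_ix_i}{L_i},
$$

where the $k_i$ are positive. Each further term is found by dividing the sine coefficients of the right side of Eq. (2.3) by the same denominator. By (A), this gives the exact vacuum for all side lengths. For the critical cube in three dimensions, $L_c=\sqrt3\,\pi$, and Eq. (2.6) holds with $\psi_0=\prod_i\sin(\pi x_i/L_c)$ and $K=16/(3\pi)$.

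For the cube, each coefficient of Toms's series is a finite trigonometric polynomial, and so is each $c_n$. Eq. (2.9) thus represents the vacuum of the cube by a convergent series of trigonometric polynomials for every $L>L_c$.

## VI. The spherical cavity

For a sphere of radius $R$ in three dimensions,

$$
z_1=\frac{R\sinh\sqrt2r}{r\sinh\sqrt2R}.
$$

If $F_n$ denotes the right side of Eq. (2.3), the other terms are

$$
z_n(r)=\int_0^R\frac{\sinh(\sqrt2r_<)\,\sinh\big(\sqrt2(R-r_>)\big)}{\sqrt2\,r\sinh\sqrt2R}\,F_n(r')\,r'\,dr',
$$

where $r_<$ and $r_>$ are the smaller and larger of $r$ and $r'$. The profiles found numerically in [2] are therefore given by a convergent series of quadratures. By (C), a single geometric rate holds for all $R\ge R_1>R_c$.

At the critical radius $R_c=\pi$, Eq. (2.6) holds with $\psi_0=\sin r/r$ and

$$
K^3=\frac{\pi}{\mathrm{Si}(2\pi)-\frac12\mathrm{Si}(4\pi)} .
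$$

## VII. Summary and conclusions

We have shown that perturbation theory about the constant minimum of the double-well potential converges to the confined vacuum in every bounded cavity. This includes cavities below the critical size, where the series sums to zero. We found the optimal cavity-independent exponents: $1/3$ for the mean error in any dimension, and $(4-D)/12$ for the pointwise error when $D=2,3$. For $D\ge4$ there is no such pointwise exponent.

For Lipschitz walls, the near-critical coefficients of [2] also determine the vacuum at every size through Eq. (2.9). Using that series for $w\le\frac12$ and Eq. (2.4) for $w\ge\frac12$ gives an error $C\kappa^n$ over the whole range $L_c<L<\infty$, with $C$ and $\kappa<1$ depending only on the shape.

We have not optimized the constants or found the least admissible $N$ for the cube or sphere, and we make no claim that these series are faster than iterative numerical methods. The inequality (3.4) uses the quartic form of the potential, so other potentials would need a separate argument.
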